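\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Random Partitions Of The Interval By Poisson Points:\\ Recovering The L\'evy Measure From The Spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose the unit interval is cut at the points of a Poisson process with intensity $\Pi$, and that only the sizes of the fragments are recorded, their order being lost. When $\Pi$ is the L\'evy measure $\theta x^{-1}dx$ of the Dickman law, the ranked sizes are known to follow the Poisson-Dirichlet law PD$(\theta)$. We treat the inverse problem for arbitrary locally finite $\Pi$. The joint law of the three largest fragments is shown to determine $\Pi$, up to the reflection $x\mapsto 1-x$, unless $\Pi$ differs from its mirror image by a finite signed measure with an atom at a rational point. No regularity or growth condition is needed. In particular, every unbounded L\'evy measure on the interval can be recovered from its spacings partition.

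It follows that PD$(\theta)$ arises only from the Dickman intensity and its mirror image. We also obtain a necessary and sufficient condition for the spacings of independent trials to converge to PD$(\theta)$.

The bounded case is examined last. A single atom at any rational point other than $1/2$ can destroy uniqueness, and the largest fragment alone is not enough even for smooth intensities.

\medskip
\noindent KEYWORDS: Random Partitions, Poisson Point Process on the Interval, Spacings, Inverse Problem, Poisson-Dirichlet Law.

\medskip
\noindent AMS 2020: Primary 60G55, 62E10; Secondary 60G57, 39B22, 05E05.
\end{abstract}

\section{Introduction}

When a linear object is broken at random, the pieces are often measured after they have been mixed. This is so for a polymer cut by an enzyme, or for a fibre broken at its defects. The rate of breakage may vary along the object, while the data consist of sizes only. One would like to know how much of the rate is still visible in such data.

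The basic model cuts the unit interval at the points of a Poisson process. It was studied by Huillet \cite{H}, with the intensity $\Pi$ taken to be the L\'evy measure of an infinitely divisible random variable whose jumps are bounded by $1$. He gave a formula for the structural measure of the spacings for general $\Pi$. He also analysed in detail the Dickman case $\Pi(dx)=\theta x^{-1}dx$, in which the spacings have the GEM$(\theta)$ law and their ranked version has the Poisson-Dirichlet law PD$(\theta)$. This representation goes back to Ignatov \cite{I}; see also \cite{A}. It has since been developed into the scale-invariant spacing lemma \cite{ABT2,G}. Its discrete counterpart is the Feller coupling \cite{ABT1,NP}.

These works go from the intensity to the partition. In the opposite direction we know of two results, both for special cutting mechanisms. Gnedin and Pitman \cite{GP} showed that a partition structure has at most one regenerative ordering; a Poisson set with general intensity is not regenerative in their sense. The closest result is the classification of equal ribbon Schur functions by Billera, Thomas and van Willigenburg \cite{BTW}. In probabilistic terms, they cut each site of a subset of $\{1/n,\dots,(n-1)/n\}$ with probability $1/2$, and determine which subsets give the same partition law. Such subsets need not be mirror images of each other. We shall show that, for arbitrary intensities, any ambiguity beyond reflection requires an atom at a rational point.

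In Section 2, we fix the model and recall the Dickman case.

In Section 3, we prove the main result, Theorem \ref{main}. For every intensity $\Pi$ outside an explicit exceptional class, $\Pi$ and its mirror image are the only intensities producing the same law for the three largest fragments. All the L\'evy measures considered in \cite{H}, bounded or not, are covered. The proof first extracts two measures from those partitions in which two or three fragments carry nearly all the mass. This reduces the problem to a bilinear functional equation on the circle, which is treated by Fourier analysis. The use of Fourier coefficients of third-order data is in the spirit of reconstruction from triple correlations \cite{YI}, although our equation is a different one.

In Section 4, we return to the Dickman partition. We obtain a converse to Ignatov's representation and the exact domain of attraction of PD$(\theta)$ among independent cuts. An explicit inversion is also given for smooth L\'evy densities.

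Finally, in Section 5, we exhibit distinct bounded intensities with the same partition. One family adapts the construction of \cite{BTW}. Another, built on cotangents, is not produced by that construction. These examples show that the restriction on rational atoms cannot be dropped.

\section{The Spacings Partition and its Poisson-Dirichlet Special Case}

\head{The Model}

By an \emph{intensity} we mean a non-negative measure $\Pi$ on $(0,1)$ which is finite on compact sets. It may have atoms, and it may have infinite mass near either endpoint. Let $Z$ consist of $0$, $1$ and the locations of the points of a Poisson process with intensity $\Pi$. Several points at the same location make a single cut. The set $Z$ is closed and countable, and the components of $[0,1]\setminus Z$ are the \emph{fragments}. Their ranked lengths, completed by zeros if necessary, are
\[
Y_1\ge Y_2\ge\cdots,\qquad \sum_{k\ge1}Y_k=1 .
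\]
For any measure $\nu$ on $(0,1)$, we write $\nu^*$ for its image under $x\mapsto1-x$. Clearly $\Pi$ and $\Pi^*$ give the same law for $(Y_k)$.

We call $\Pi$ a \emph{L\'evy intensity} if $\overline\Pi(x):=\Pi((x,1))$ is finite for all $x>0$. It is \emph{unbounded} if $\overline\Pi(0)=\infty$ and \emph{bounded} otherwise. The points of a L\'evy intensity can be ranked as $\xi_{(1)}\ge\xi_{(2)}\ge\cdots$. With $\xi_{(0)}:=1$, the fragment sizes are then the spacings $\xi_{(k-1)}-\xi_{(k)}$ of \cite{H}.

\medskip
\noindent\emph{Example} (Dickman): If $\Pi(dx)=\theta x^{-1}dx$, the ratios $\xi_{(k)}/\xi_{(k-1)}$ are iid beta$(\theta,1)$. The spacings therefore have the GEM$(\theta)$ law, and $(Y_k)$ has the PD$(\theta)$ law \cite{I,H,K}. $\square$

\head{The Odds Measure}

Let $\Pi_c$ be the diffuse part of $\Pi$, and put
\begin{equation}\label{odds}
w:=\Pi_c+\sum_x\big(e^{\Pi\{x\}}-1\big)\delta_x .
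\end{equation}
This measure is finite on compact sets, and it equals $\Pi$ when there are no atoms. The map $\Pi\mapsto w$ is one-to-one and commutes with reflection.

An atom $x$ is cut with probability $e^{-\Pi\{x\}}w\{x\}$, independently of the rest. Hence, for a compact interval $K\subset(0,1)$, the law of $Z\cap K$ on configurations of exactly $k$ points $x_1<\dots<x_k$ is
\begin{equation}\label{jan}
e^{-\Pi(K)}\,w(dx_1)\cdots w(dx_k).
\end{equation}

\section{Recovering the Intensity from the Three Largest Fragments: the General Case}

\subsection{The Uniqueness Theorem}

Call an intensity $\Pi$ \emph{exceptional} if both of the following hold:
\begin{itemize}
\item $\Pi-\Pi^*$ has finite total variation;
\item $\Pi\{r\}\ne\Pi\{1-r\}$ for some rational $r\in(0,1)$.
\end{itemize}

\begin{theorem}\label{main}
Let $\Pi$ be a non-exceptional intensity and let $\Pi'$ be any intensity. If $(Y_1,Y_2,Y_3)$ has the same law under $\Pi'$ as under $\Pi$, then $\Pi'=\Pi$ or $\Pi'=\Pi^*$.
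\end{theorem}

An atomless intensity is never exceptional. Neither is an unbounded L\'evy intensity, whatever its atoms, since $\Pi-\Pi^*$ then has infinite mass on $(0,1/2)$. In the latter case $\Pi^*$ is not a L\'evy intensity, so the reflection can be discarded.

\begin{corollary}\label{levy}
An unbounded L\'evy intensity is determined, among all L\'evy intensities, by the law of its three largest spacings. A bounded one with no atom at a rational point is determined up to reflection.
\end{corollary}

The rest of this section is the proof of Theorem \ref{main}.

\subsection{Partitions Dominated by a Few Fragments}

\head{A Ratio Limit}

Let $k\ge1$. Call $F$ a \emph{test function} if it is continuous and symmetric on $[0,1]^{k+1}$ and, for some $\delta>0$, vanishes whenever a coordinate is at most $\delta$. Put
\[
J_k(F):=\int_{0<x_1<\dots<x_k<1}F(x_1,x_2-x_1,\dots,1-x_k)\,w(dx_1)\cdots w(dx_k).
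\]
When $\Pi$ has infinite mass, partitions with exactly $k+1$ fragments never occur. The functional $J_k$ can nevertheless be read off the law of the partition.

\begin{proposition}\label{ratio}
For every test function $F$,
\begin{equation}\label{lim}
J_k(F)=\lim_{\epsilon\downarrow0}\frac{\E\big[F(Y_1,\dots,Y_{k+1});\ Y_1+\dots+Y_{k+1}\ge1-\epsilon\big]}{\PP(Y_1\ge1-\epsilon)} .
\end{equation}
\end{proposition}

\begin{proof}
Fix $0<\eta<\min(\delta,1/2)$, put $K=[\eta,1-\eta]$, and let $\epsilon<\eta$. Define
\[
U=\max\big(Z\cap[0,\eta)\big),\qquad V=1-\min\big(Z\cap(1-\eta,1]\big),\qquad E_\epsilon=\{U+V\le\epsilon\}.
\]
The pair $(U,V)$ is independent of $Z\cap K$, and $\PP(E_\epsilon)>0$. We have $Y_1\ge1-\epsilon$ exactly when $E_\epsilon$ occurs and $Z\cap K$ is empty. So the denominator is $\PP(E_\epsilon)e^{-\Pi(K)}$.

Let $H_\epsilon$ be the event that $Z\cap K$ has two distinct points at distance at most $\epsilon$. Since $Z\cap K$ is finite, $\PP(H_\epsilon)\to0$.

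Suppose the integrand of the numerator is non-zero. Then there are $k+1$ fragments longer than $\delta$ whose complement has total length at most $\epsilon$. The leftmost of them starts at $U$ and the rightmost ends at $1-V$, so $E_\epsilon$ occurs. Outside $H_\epsilon$, each of the $k$ closed intervals separating these fragments is a single point. Thus $Z\cap K$ has exactly $k$ points.

Conversely, suppose that $E_\epsilon$ occurs and $Z\cap K=\{x_1<\dots<x_k\}$. The lengths $x_1-U,\ x_2-x_1,\dots,\ 1-V-x_k$ have sum at least $1-\epsilon$, and every other fragment has length at most $\epsilon$. The integrand then equals $F$ evaluated at these lengths. Indeed, if they all exceed $\epsilon$ they are the $k+1$ largest lengths, and otherwise both quantities vanish.

By independence, the numerator is therefore
\[
\E\big[F(x_1-U,x_2-x_1,\dots,1-V-x_k);\ E_\epsilon,\ |Z\cap K|=k\big]+O\big(\PP(E_\epsilon)\PP(H_\epsilon)\big).
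\]
By \eqref{jan} and the uniform continuity of $F$, this is $\PP(E_\epsilon)e^{-\Pi(K)}\big(J_k(F)+o(1)\big)$.
\end{proof}

\head{Reduction to a Bilinear Equation}

Signed measures below are only assumed to have finite variation on compact subsets of $(0,1)$. Such a measure $\nu$ is \emph{odd} if $\nu^*=-\nu$. Write
\[
w=s+d,\qquad s=\tfrac12(w+w^*),\qquad d=\tfrac12(w-w^*),
\]
and use primes for the objects attached to $\Pi'$.

Under the hypothesis of Theorem \ref{main}, Proposition \ref{ratio} gives $J_1=J_1'$ and $J_2=J_2'$. Since $J_1(F)=\int F(x,1-x)\,s(dx)$ and $s$ is symmetric, the first equality means $s=s'$.

For a test function $F$ of three variables, the bilinear form
\[
M_F(\lambda,\nu):=\iint_{a+b<1}F(a,b,1-a-b)\,\lambda(da)\,\nu(db)
\]
is symmetric. Taking $a=x_1$ and $b=1-x_2$, we find
\begin{equation}\label{J2}
J_2(F)=M_F(w,w^*)=M_F(s,s)-M_F(d,d).
\end{equation}
Hence $M_F(d,d)=M_F(d',d')$. Equivalently, the odd measures
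\begin{equation}\label{AB}
A:=d+d',\qquad B:=d-d'
\end{equation}
satisfy $M_F(A,B)=0$ for all $F$. Note that $B=0$ means $\Pi'=\Pi$, and $A=0$ means $\Pi'=\Pi^*$.

It is convenient to pass to the circle $\T=\R/\Z$, identifying $(0,1)$ with $\T\setminus\{0\}$. We write $|x|$ for the distance from $x\in\T$ to $0$. Let
\[
\mathcal H=\{(a,b,c)\in\T^3:\ a+b+c=0\},
\]
and let $\mathcal H^\circ$ be the part where no coordinate is $0$. Any two of the three coordinates parametrize $\mathcal H$.

Let $v=(A,B)$, a measure with values in $\R^2$. Equip $\R^2$ with the non-degenerate symmetric form $\langle e,f\rangle=e_1f_2+e_2f_1$. On $\mathcal H^\circ$, define the signed measure
\begin{equation}\label{Q}
Q:=\langle v(da),v(db)\rangle+\langle v(da),v(dc)\rangle+\langle v(db),v(dc)\rangle ,
\end{equation}
where each term is expressed in its own pair of coordinates.

The set $\mathcal H^\circ$ is the union of the triangle on which the representatives in $(0,1)$ sum to $1$ and of the negative of this triangle. On the first triangle, the integral of a function against $Q$ is $M_F(A,B)$, where $F$ is the sum of its six permuted versions. As $v$ is odd, $Q$ is invariant under negation. Thus
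\begin{equation}\label{Q0}
Q=0\quad\text{on }\mathcal H^\circ .
\end{equation}

\subsection{Solving the Bilinear Equation}

\begin{proposition}\label{key}
Let $A$ and $B$ be non-zero odd measures satisfying \eqref{Q0}. Then both have finite total variation, and at least one of them has an atom at a rational point.
\end{proposition}

The assumptions of this proposition are in force in the four lemmas below.

\head{The Atoms}

Put $u(x)=(A\{x\},B\{x\})$ for $x\neq0$, and $u(0)=0$. Fix $b\ne0$ and restrict $Q$ to the line on which the second coordinate equals $b$. As measures in $a$, the three terms of \eqref{Q} give $\langle u(b),v(da)\rangle$, $-\langle u(a+b),v(da)\rangle$ and $-\langle u(b),v(b+da)\rangle$. Therefore
\begin{equation}\label{line}
\langle u(b)-u(a+b),\,v(da)\rangle=\langle u(b),\,v(b+da)\rangle\qquad\text{on }\T\setminus\{0,-b\}.
\end{equation}
Taking point masses,
\begin{equation}\label{pt}
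\langle u(a),u(b)\rangle=\langle u(a+b),\,u(a)+u(b)\rangle\qquad(a,\ b,\ a+b\ne0).
\end{equation}

\begin{lemma}\label{atoms}
(i) If the vectors $u(x)$, $x\in\T$, span $\R^2$, then $A$ and $B$ have finite total variation.

(ii) If $A\{x\}B\{x\}\ne0$, then the vectors $u(nx)$, $n\ge1$, span $\R^2$, and $x$ is rational.
\end{lemma}

\begin{proof}
(i) Choose $b_1,b_2$ such that $u(b_1),u(b_2)$ form a basis. The function $|u|$ is summable near $b_i$, so $u(a+b_i)\to0$ as $a\to0$, $a\ne0$. The two equations \eqref{line} with $b=b_1,b_2$ can thus be solved for $v(da)$ in a punctured neighborhood of $0$, with bounded coefficients. Their right-hand sides are finite measures there.

(ii) Write $u_n=u(nx)$, so that $\langle u_1,u_1\rangle\ne0$. Suppose first that $u_n=\lambda_nu_1$ for all $n\ge1$. We claim that $nx\ne0$ and $\lambda_n=1/n$ for all $n$. This holds for $n=1$; assume it for $n$. Then $(n+1)x\ne0$, since otherwise oddness would give $\lambda_n=-1$. So \eqref{pt} applies and gives $\lambda_n=\lambda_{n+1}(\lambda_n+1)$, that is, $\lambda_{n+1}=1/(n+1)$.

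It follows that $x$ is irrational. By equidistribution, $\sum1/n$ diverges over those $n$ for which $nx\in[1/4,3/4]$. This contradicts the local finiteness of $v$. Hence $u_1,u_m$ form a basis for some $m\geq 2$.

Suppose now that $x$ is irrational. By (i), $\sum_n|u_n|<\infty$. For $j,n\ge1$, equation \eqref{pt} reads $\langle u_j,u_n-u_{n+j}\rangle=\langle u_n,u_{n+j}\rangle$. Telescoping,
\[
\langle u_j,u_n\rangle=\sum_{i\ge0}\langle u_{n+ij},u_{n+(i+1)j}\rangle .
\]
Using $j=1$ and $j=m$, we get a constant $C$ such that
\begin{equation}\label{tail}
|u_n|\le C\,\Big(\sup_{l\ge n}|u_l|\Big)\sum_{l>n}|u_l|\qquad(n\ge1).
\end{equation}
However, there is an $n$ with $0<|u_n|=\sup_{l\ge n}|u_l|$ and $C\sum_{l>n}|u_l|<1$. If only finitely many terms are non-zero, take the last of them. Otherwise, take an index at which $\max_{l\ge N}|u_l|$ is attained, for $N$ large. This contradicts \eqref{tail}.
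\end{proof}

\head{Behavior near the Endpoints}

No growth condition was imposed on the intensities. The equation itself supplies one for $A$ and $B$.

\begin{lemma}\label{growth}
$\int|x|\,(|A|+|B|)(dx)<\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth with support in $[\delta,1-\delta]$. Let $\varphi$ be a bounded Borel function with compact support in $(0,\delta/2)$. We integrate $\varphi(a)\psi(b)$ against $Q$.

On the support of this function, $b$ and $c$ stay in $[\delta/2,1-\delta/2]$. The third term of \eqref{Q} thus contributes at most $C\|\varphi\|_\infty$ in absolute value, with $C$ independent of $\varphi$. By oddness, the first two terms contribute $\int\varphi(a)\langle g(a),v(da)\rangle$, where
\[
g(a)=\int\big(\psi(x)-\psi(x-a)\big)\,v(dx)=a\int\psi'\,dv+O(a^2).
\]
Since $\varphi$ is arbitrary, the measure $\langle g(a),v(da)\rangle$ has finite total variation on $(0,\delta/2)$.

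An odd measure which annihilates all derivatives $\psi'$ is a multiple of Lebesgue measure, and so is zero. If $A$ and $B$ are linearly independent, we can therefore choose $\psi_1,\psi_2$ such that the vectors $\int\psi_i'\,dv$ form a basis. Solving for $a\,v(da)$, as in Lemma \ref{atoms}(i), shows that this measure is finite to the right of $0$.

If instead $B=\lambda A$ with $\lambda\neq0$, choose $\psi$ with $\int\psi'\,dA\ne0$. Then
\[
\langle g(a),v(da)\rangle=\Big(2\lambda a\int\psi'\,dA+O(a^2)\Big)A(da),
\]
and the same conclusion holds. The other side of $0$ follows by oddness.
\end{proof}

\head{Fourier Coefficients}

By Lemma \ref{growth}, the principal value
\[
\overline A(\varphi):=\lim_{\epsilon\downarrow0}\int_{|x|>\epsilon}\varphi\,dA=\frac12\int\big(\varphi(x)-\varphi(-x)\big)A(dx)
\]
is an odd distribution on $\T$. For $p\in\Z$,
\[
\overline A(e^{2\pi ipx})=i\widehat A(p),\qquad \widehat A(p):=\int_0^1\sin(2\pi px)\,A(dx).
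\]
The sequence $\widehat A$ is odd and not identically zero. Dominated convergence gives $\widehat A(p)=o(|p|)$. Define $\overline B$ and $\widehat B$ in the same way, and put $z(p)=(\widehat A(p),\widehat B(p))$.

\begin{lemma}\label{fourier}
Suppose $A\{x\}B\{x\}=0$ for all $x$. Then, for all $p,q\in\Z$,
\begin{equation}\label{dual}
\langle z(p),z(q)\rangle=\langle z(p+q),\,z(p)+z(q)\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Replace $A,B$ by $\overline A,\overline B$ in \eqref{Q}, reading the products as tensor products. This defines a distribution $\overline Q$ on the whole torus $\mathcal H$, which vanishes on $\mathcal H^\circ$. We show that its support is contained in the origin.

Let $\Phi$ be smooth and supported in a small neighborhood of a point $(0,b_0,-b_0)$ with $b_0\ne0$. On this neighborhood, $b$ and $c$ stay away from $0$. The first two terms of $\overline Q(\Phi)$ are the limits of the corresponding integrals over $\{|a|>\epsilon\}$. The third term is an integral against a finite measure. This measure has no mass on the line $a=0$, because
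\[
\langle u(b),u(-b)\rangle=-2A\{b\}B\{b\}=0 .
\]
So the third term is also the limit of the integral over $\{|a|>\epsilon\}$. The sum of the three truncated integrals vanishes by \eqref{Q0}. Hence $\overline Q(\Phi)=0$. The lines $b=0$ and $c=0$ are treated symmetrically.

A distribution supported at one point is a finite combination of derivatives of the Dirac mass. Its Fourier coefficients therefore form a polynomial. Evaluate $\overline Q$ on the character $e^{2\pi i(pa-qb)}$. In the coordinates $(a,b)$, $(a,c)$ and $(b,c)$, this character has frequencies $(p,-q)$, $(p+q,q)$ and $(-p-q,-p)$ respectively. The value is thus
\[
R(p,q)=\langle z(p),z(q)\rangle-\langle z(p+q),z(q)\rangle-\langle z(p+q),z(p)\rangle .
\]
The polynomial $R$ is $o(p^2+q^2)$, so it is affine. It is even and vanishes at the origin, so it is zero.
\end{proof}

\head{Periodicity}

\begin{lemma}\label{period}
Suppose \eqref{dual} holds. After exchanging $A$ and $B$ if necessary, there are an integer $n\ge3$ and a non-zero odd $n$-periodic sequence $\gamma$ such that
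\begin{equation}\label{per}
\widehat A(m)=0\quad\text{and}\quad\widehat B(m)=\gamma(m)\qquad\text{for all }m\notin n\Z .
\end{equation}
\end{lemma}

\begin{proof}
Taking $q=0$ in \eqref{dual} gives $\widehat A(p)\widehat B(p)=0$ for all $p$. If $\widehat A(p)\ne0$ and $\widehat B(q)\ne0$, equation \eqref{dual} then becomes
\[
\widehat A(p)\widehat B(q)=\widehat A(p+q)\widehat B(q)+\widehat B(p+q)\widehat A(p).
\]
We obtain the rule
\begin{equation}\label{rule}
\widehat A(p)\ne0,\quad\widehat B(q)\ne0,\quad\widehat A(p+q)=0\quad\Longrightarrow\quad\widehat B(p+q)=\widehat B(q).
\end{equation}

Let $N$ be the least positive integer with $\widehat A(N)\ne0$. The two sequences have disjoint supports. So, after a possible exchange, we may assume that $\widehat B$ does not vanish identically on $\{1,\dots,N-1\}$.

If $0<q<N$ and $\widehat B(q)\ne0$, the rule with $p=-N$ gives $\widehat B(N-q)=-\widehat B(q)$. Hence the $N$-periodic sequence $\gamma$ which agrees with $\widehat B$ on $\{0,\dots,N-1\}$ is odd. Let $n$ be its least period. Then $n$ divides $N$, and $n\ge3$ because $\gamma$ is odd and non-zero.

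By oddness, it suffices to prove \eqref{per} for $m>0$. We use induction on $m$. The claim holds for $m<N$. Let $m>N$, $m\notin n\Z$, and assume it for smaller positive integers.

Suppose $\widehat A(m)\ne0$. Take $0<q<n$ with $\gamma(q)\ne0$ and $q\not\equiv m \pmod n$. By induction, $\widehat A(m-q)=0$ and $\widehat B(m-q)=\gamma(m-q)$. The rule applied to the pair $(m,-q)$ gives $\gamma(m-q)=-\gamma(q)$. Thus, on $\Z/n\Z$,
\begin{equation}\label{shift}
\gamma(q-m)=\gamma(q)\qquad\text{whenever }\gamma(q)\ne0\text{ and }q\ne m .
\end{equation}
If $\gamma(q)\ne0$ for some $q$ in the subgroup generated by $m$, repeated use of \eqref{shift} gives $\gamma(q)=\gamma(m)$. In the same way $\gamma(-q)=\gamma(m)$, contradicting oddness. So $\gamma$ vanishes on this subgroup, and \eqref{shift} holds on the whole support of $\gamma$. That support is finite, so it is invariant under the shift by $m$. Then $m$ is a period of $\gamma$, which is impossible since $m\notin n\Z$. We conclude that $\widehat A(m)=0$.

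Finally, induction gives $\widehat A(m-N)=0$ and $\widehat B(m-N)=\gamma(m)$. If $\gamma(m)\ne0$, apply the rule to $(N,m-N)$. If $\widehat B(m)\ne0$, apply it to $(-N,m)$. Either application yields $\widehat B(m)=\gamma(m)$, which also holds when both sides vanish.
\end{proof}

\head{End of the Proofs}

\begin{proof}[Proof of Proposition \ref{key}]
If $A\{x\}B\{x\}\ne0$ for some $x$, both conclusions follow from Lemma \ref{atoms}.

Otherwise Lemmas \ref{fourier} and \ref{period} apply. Let $B_0$ be the odd measure on the lattice $\{j/n\}$ given by
\[
B_0\{j/n\}=\frac1n\sum_{p=0}^{n-1}\gamma(p)\sin(2\pi pj/n).
\]
By discrete Fourier inversion $\widehat B_0=\gamma$, so $B_0\ne0$. By \eqref{per}, the distributions $\overline A$ and $\overline B-B_0$ have their Fourier coefficients supported on $n\Z$. They are therefore invariant under rotation by $1/n$. They are measures near $1/n$, hence also near $0$. Thus $A$ and $B$ have finite total variation.

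The measure $\overline B-B_0$ is odd, so it has no atom at $0$. By periodicity it has none on the lattice. Hence $B$ and $B_0$ have the same atoms on the lattice, and $B$ has a rational atom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\Pi'$ is neither $\Pi$ nor $\Pi^*$. The measures \eqref{AB} are then non-zero, and Proposition \ref{key} applies. So $w-w^*=A+B$ has finite total variation. Since $|t-t'|\le|e^t-e^{t'}|$ for $t,t'\ge0$, formula \eqref{odds} shows that $\Pi-\Pi^*$ has finite total variation too.

Moreover, $u(r)\ne0$ for some rational $r$. If $d$ had no rational atom, all the vectors $u(nr)$ would be multiples of $(1,-1)$, and we would have $A\{r\}B\{r\}\ne0$. This contradicts Lemma \ref{atoms}(ii). So $d$ has a rational atom, and hence so does $\Pi-\Pi^*$. Thus $\Pi$ is exceptional, contrary to the hypothesis.
\end{proof}

\section{Applications: the Dickman Partition and Some Relatives}

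\subsection{Characterization and Domain of Attraction}

\head{A Converse to Ignatov's Representation}

The Dickman intensity is atomless, so Theorem \ref{main} applies to it.

\begin{corollary}
The three largest fragments are distributed as the first three terms of PD$(\theta)$ if and only if $\Pi(dx)=\theta x^{-1}dx$ or $\Pi(dx)=\theta(1-x)^{-1}dx$.
\end{corollary}

\noindent\emph{Remark} (two-parameter laws): No intensity produces the law PD$(\alpha,\theta)$ of \cite{PY} with $0<\alpha<1$, $\theta>-\alpha$. The size-biased permutation of this law is $W_1,(1-W_1)W_2,\dots$, with independent $W_j\sim$ beta$(1-\alpha,\theta+j\alpha)$. Hence $\PP(Y_1\ge1-\epsilon)\ge\PP(W_1\ge1-\epsilon)$, which is of order $\epsilon^{\theta+\alpha}$. On the event $\{Y_2>\delta\}$, the first two picks are $Y_1,Y_2$ with conditional probability at least $\delta^2$. So
\[
\PP(Y_2>\delta,\ Y_1+Y_2\ge1-\epsilon)\le\delta^{-2}\,\PP(1-W_2\le\epsilon/\delta)=O(\epsilon^{\theta+2\alpha}).
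\]
Formula \eqref{lim} would then give $J_1=0$, that is $\Pi=0$, which is absurd. $\square$

\head{Convergence of Partitions}

Uniqueness extends to a criterion for convergence. Vague convergence refers to continuous functions with compact support in $(0,1)$.

\begin{theorem}\label{conv}
Let $\Pi$ be non-exceptional and let $\Pi_n$ be arbitrary intensities. The following are equivalent.

(i) The law of $(Y_1,Y_2,Y_3)$ under $\Pi_n$ converges weakly to its law under $\Pi$.

(ii) The same holds for the whole sequence $(Y_k)$, in $\ell^1$.

(iii) After some of the $\Pi_n$ are replaced by $\Pi_n^*$, we have $\Pi_n\to\Pi$ vaguely.
\end{theorem}

\begin{proof}
Suppose $\Pi_n\to\Pi$ vaguely, with $\Pi$ any intensity. By Campbell's formula, the Laplace functionals of the Poisson random measures converge. We may therefore realize these random measures so that they converge vaguely almost surely. The corresponding sets $Z_n$ all contain $0$ and $1$, so they converge to $Z$ in Hausdorff distance. Each fragment of $Z$ is then the limit of a fragment of $Z_n$. As all the partitions have total mass $1$, the ranked sequences converge in $\ell^1$. This proves that (iii) implies (ii). Clearly (ii) implies (i).

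Assume (i), and let $0<\epsilon<1/2$. If $Y_1>1-\epsilon$, there is no cut in $[\epsilon,1-\epsilon]$. Hence
\[
\liminf_n e^{-\Pi_n([\epsilon,1-\epsilon])}\ge\liminf_n\PP_{\Pi_n}(Y_1>1-\epsilon)\ge\PP_\Pi(Y_1>1-\epsilon)>0 .
\]
So $(\Pi_n)$ is vaguely relatively compact. By the first paragraph, every limit point gives $(Y_1,Y_2,Y_3)$ the same law as $\Pi$ does. By Theorem \ref{main}, every limit point is $\Pi$ or $\Pi^*$. To get (iii), choose whichever of $\Pi_n,\Pi_n^*$ is closer to $\Pi$ in a metric for the vague topology.
\end{proof}

\begin{corollary}
For each $n$, cut the sites $j/n$, $1\le j<n$, independently with probabilities $p_{n,j}\in[0,1)$. The ranked fragment sizes converge in law to PD$(\theta)$ if and only if, after reversing some of the rows $(p_{n,j})_j$,
\begin{equation}\label{crit}
\sum_{an<j\le bn}p_{n,j}\longrightarrow\theta\log(b/a)\qquad\text{for all }0<a<b<1 .
\end{equation}
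\end{corollary}

\begin{proof}
These cuts have intensity $\Pi_n=-\sum_j\log(1-p_{n,j})\,\delta_{j/n}$. The measure $\theta x^{-1}dx$ is atomless. So either \eqref{crit} or the vague convergence of $\Pi_n$ to this measure forces $\max_{an<j\le bn}p_{n,j}\to0$. The two conditions are therefore equivalent, and Theorem \ref{conv} applies.
\end{proof}

The Feller coupling \cite{ABT1} is the case $p_{n,j}=\theta/(\theta+j)$.

\subsection{Explicit Inversion for Smooth L\'evy Densities}

Suppose $\Pi$ has a $C^1$ density $\pi$ such that, as $a\downarrow0$,
\[
a\pi(a)\to\kappa\in(0,\infty],\qquad a\pi(1-a)\to0 .
\]
The three unbounded examples in Section 4 of \cite{H} are of this type. In this case $\pi$ can be computed directly.

Formula \eqref{lim} supplies the symmetrized densities of $J_1$ and $J_2$, namely
\[
j_1(x)=\pi(x)+\pi(1-x),\qquad j_2(y_1,y_2,y_3)=\sum_{i\ne l}\pi(y_i)\pi(1-y_l),
\]
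where $y_1+y_2+y_3=1$. Put $D(x)=\pi(x)-\pi(1-x)$. With $(y_1,y_2,y_3)=(a,b,1-a-b)$, the known function
\[
G(a,b):=\sum_{i<l}j_1(y_i)j_1(y_l)-2j_2(y_1,y_2,y_3)
\]
equals $\sum_{i<l}D(y_i)D(y_l)$. Since $D(1-x)=-D(x)$,
\[
G(a,b)=D(a)\big(D(b)-D(a+b)\big)-D(b)D(a+b).
\]
Now let $a\downarrow0$. We have $aj_1(a)\to\kappa$ and $D(a)/j_1(a)\to1$. Therefore
\begin{equation}\label{ric}
\begin{aligned}
\kappa D'(b)+D(b)^2&=-\lim_{a\downarrow0}G(a,b)&&\text{if }\kappa<\infty,\\
D'(b)&=-\lim_{a\downarrow0}\frac{G(a,b)}{a\,j_1(a)}&&\text{if }\kappa=\infty .
\end{aligned}
\end{equation}
With the initial condition $D(1/2)=0$, either equation determines $D$. Then $\pi=(j_1+D)/2$.

\medskip
\noindent\emph{Example} (Dickman): Here $j_1(x)=\theta/(x(1-x))$ and $j_2=\theta^2/(y_1y_2y_3)$. So $\kappa=\theta$ and $G=2\theta^2/\prod_i(1-y_i)$. The Riccati equation in \eqref{ric} is
\[
\theta D'(b)+D(b)^2=-\frac{2\theta^2}{b(1-b)} .
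\]
Its solution with $D(1/2)=0$ is $D(b)=\theta/b-\theta/(1-b)$, which returns $\pi(x)=\theta/x$. $\square$

\section{The Bounded Model: Distinct Intensities with the Same Partition}

We finally examine the hypotheses of Theorem \ref{main}. All intensities in this section have finite mass.

\subsection{Rational Atoms}

\head{Reversing a Lattice over a Periodic Background}

The following construction is the Poisson version of the composition of ribbons in \cite{BTW}. Let $L$ be carried by $\{1/n,\dots,(n-1)/n\}$. Let $P$ be invariant under rotation by $1/n$, with no mass on this lattice. Then
\begin{equation}\label{flip}
L+P\quad\text{and}\quad L^*+P\quad\text{give the same law for }(Y_k).
\end{equation}
Indeed, make the cuts due to $L$ first. The unordered lengths of the resulting blocks have the same law under $L$ and $L^*$. Given the blocks, the cuts due to $P$ fall independently in each of them. By periodicity, the law of the sizes they produce in a block depends only on its length.

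\medskip
\noindent\emph{Example} (one atom): Let $r=j/n$ be any rational in $(0,1)$ other than $1/2$. Take $L=\delta_r$ and $P(dx)=(2+\sin2\pi nx)\,dx$. As $L\ne L^*$ and $P\ne P^*$, the two intensities in \eqref{flip} are neither equal nor mirror images. By contrast, a single atom located at $1/2$ or at an irrational point is harmless by Theorem \ref{main}. $\square$

\medskip
\noindent\emph{Example} (a continuum of intensities): For $k\ge1$, put
\[
L_k=9^{-k}\sum_{0\le i<3^{k-1}}\delta_{(3i+1)/3^k}.
\]
Consider the sums $\sum_kL_k'$, where each $L_k'$ is $L_k$ or $L_k^*$. By \eqref{flip} with $n=3^k$, reversing the first $k$ layers together does not change the law of the partition. Combining two such moves reverses a single layer. The total mass of the layers beyond the $k$th tends to $0$, so infinitely many layers may be reversed as well. All these intensities therefore give the same law. $\square$

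\head{Cotangent Weights}

For sites cut with probability $0$ or $1/2$, the theorem of \cite{BTW} says that moves of the type \eqref{flip} account for all coincidences. This is no longer true for general probabilities.

\begin{proposition}
Let $n\ge3$, $h>0$ and $c>h\cot(\pi/n)$. For $m$ coprime to $n$, let $\Pi_m$ be the intensity on the lattice with odds
\[
w_m\{j/n\}=c+h\cot(\pi mj/n),\qquad 1\le j<n .
\]
The law of $(Y_k)$ under $\Pi_m$ does not depend on $m$.
\end{proposition}

\begin{proof}
We use a classical cotangent identity of Hermite's type (see \cite{J}). For real $t_0,\dots,t_k$ distinct modulo $\pi$,
\begin{equation}\label{herm}
\sum_{r=0}^k\ \prod_{j\ne r}\big(c+h\cot(t_j-t_r)\big)=\frac{(c+ih)^{k+1}-(c-ih)^{k+1}}{2ih}.
\end{equation}
To check it, consider $\prod_j(c+h\cot(t_j-\zeta))$. This function of $\zeta$ has period $\pi$ and tends to $(c\pm ih)^{k+1}$ as $\operatorname{Im}\zeta\to\pm\infty$. Its residue at $t_r$ is $-h$ times the $r$th product in \eqref{herm}. Integrating around a period strip gives the identity.

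The odds $w_m$ are a permutation of the odds $w_1$, so the total mass of $\Pi_m$ does not depend on $m$. Fix a partition of $n$ into $k+1$ parts, and label its parts. By \eqref{jan}, its probability is a factor independent of $m$ times a sum over the $(k+1)!$ orderings of the parts. Each term is the product of the odds at the $k$ cuts.

Group the orderings into classes under cyclic rotation. A class corresponds to $k+1$ distinct points $x_0,\dots,x_k$ of $\Z/n\Z$, and its members correspond to the choices of an origin $x_r$. The contribution of the class is thus the left side of \eqref{herm} with $t_j=\pi mx_j/n$. It does not depend on $m$.
\end{proof}

For $n\geq5$ prime, this gives $(n-1)/2$ intensities, no two of which are equal or mirror images. They cannot be linked by \eqref{flip}. Indeed, a measure carried by a lattice of prime order can be decomposed as in \eqref{flip} only with $P=0$.

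\subsection{The Largest Fragment Alone}

Let $\Pi$ be atomless and carried by $(1/3,2/3)$, with total mass $\mu$. The largest fragment then touches an endpoint. For $0<t\le1/2$, put $f(t)=\Pi((0,t])$ and $g(t)=\Pi([1-t,1))$. Then
\[
\PP(Y_1\le t)=\big(1-e^{-f(t)}\big)\big(1-e^{-g(t)}\big),\qquad
\PP(Y_1>1-t)=e^{-\mu}\big(e^{f(t)}+e^{g(t)}-1\big).
\]
Both expressions are symmetric in $f(t)$ and $g(t)$.

Suppose $f(t_0)=g(t_0)$ for some $t_0\in(1/3,1/2)$. Reflecting $\Pi$ on $[t_0,1-t_0]$ only exchanges $f(t)$ and $g(t)$ for $t>t_0$, so it preserves the law of $Y_1$. If $\Pi$ is asymmetric both inside and outside this interval, the new intensity is neither $\Pi$ nor $\Pi^*$. Both intensities can be taken smooth, by letting the density vanish near $t_0$ and $1-t_0$.

Thus the number three in Theorem \ref{main} cannot be lowered to one. We do not know whether two fragments suffice, and we have not classified all the coincidences among exceptional intensities.

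\end{document}
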